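\documentclass[a4paper,10pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rque}[thm]{Remark}

\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Hck}{Hck}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}
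\DeclareMathOperator*{\colim}{colim}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\fX}{\mathfrak X}
\newcommand{\hG}{\widehat G}
\newcommand{\hH}{\widehat H}
\newcommand{\LG}{{}^LG}
\newcommand{\Dl}{\mathcal D_{\mathrm{lis}}}
\newcommand{\Ds}{\mathcal D_{\blacksquare}}
\newcommand{\adm}{\mathrm{adm}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ov}{\overline}

\title{The extended spectral action from a section of the Kaletha gerbe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract.} Dillery and Eteve extended the Fargues--Scholze spectral action to the stack $\Bun_G^e$ of $G$-torsors on the Kaletha gerbe over the Fargues--Fontaine curve. We give a short proof of their theorem. The gerbe has a section away from one point of the curve, and we define a modification of two torsors to be a modification of their pullbacks along this section. The resulting Hecke groupoid is a base change of a subgroupoid of the usual Hecke groupoid of $G/Z$, for $Z$ finite and central. The Hecke action is therefore inherited from $G/Z$, and no new Satake equivalence is needed. A lemma used in the proof also reduces the extended categorical local Langlands conjecture to that of Fargues--Scholze, with no hypothesis on the center.

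\tableofcontents

\section{Introduction}

\subsection{Motivation and main results}
Let $G$ be a connected reductive group over a non-archimedean local field $F$ of residue characteristic $p$. Fix a prime $\ell\neq p$ and $\Lambda\in\{\ov{\mathbb F}_\ell,\ov\Z_\ell,\ov\Q_\ell\}$. We assume throughout that
\begin{equation}\label{eq:ell}
\Lambda=\ov\Q_\ell\qquad\text{or}\qquad \ell\nmid|\pi_1(\hG)_{\mathrm{tor}}|.
\end{equation}
Under this assumption Fargues and Scholze \cite[Theorem X.0.1]{FS} construct the spectral action of $\Perf(\Par_G)$ on $\Dl(\Bun_G)$, where $\Par_G=\Par_G^\square/\hG$ is the stack of $L$-parameters.

The only inner forms of $G$ that occur in $\Bun_G$ are the extended pure ones. To reach the others, Fargues \cite{Far} pulled back the gerbe of Kaletha \cite{Kal} (see \cite{Dil} in equal characteristic) to the curve. This gives a gerbe $\fX_S\to X_S$ banded by a pro-finite group scheme $u$. The $G$-torsors on $\fX_S$ on which $u$ acts through the center form a stack
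\begin{equation}\label{eq:decomp}
\Bun_G^e=\bigsqcup_{\lambda\in\Hom_F(u,Z_G)}\Bun_G^{e,\lambda},\qquad \Bun_G^{e,\lambda}\cong\Bun_{G_b},
\end{equation}
where $G_b$ is an inner form of $G$ depending on $\lambda$. On the dual side one sets $\hG^e=\varprojlim_Z\widehat{G/Z}$, with $Z$ running over the finite central subgroups, and $\Par_G^e=\Par_G^\square/\hG^e$. The next statement was conjectured by Fargues \cite[Conjecture 12.8]{Far} and is the main theorem of Dillery--Eteve.

\begin{thm}[{\cite[Theorem 1.1.6]{DE}}, Theorem \ref{thm:main}]\label{thm:intro}
There is a compactly supported action of $\Perf(\Par_G^e)$ on $\Dl(\Bun_G^e)$ whose restriction to $\Perf(\Par_G)$ is the Fargues--Scholze action on each component of \eqref{eq:decomp}. It is canonical once an isomorphism $C^\sharp\cong\widehat{\ov F}$ is fixed. Representations of $\hG^e$ act by Hecke operators, which translate $\lambda$ according to the central character.
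\end{thm}

Our purpose is to give a simpler proof. It applies to every $F$, and $G$ need not be quasi-split. It also yields the following, which is \cite[Conjecture 4.5.7]{DE}. It is proved in \emph{loc.\ cit.} when $Z_G$ is connected and $H^1(F,Z_G)=0$.

\begin{thm}[Theorem \ref{thm:reduction}]\label{thm:intro-red}
The action induces an equivalence
\[
\Dl(\Bun_G)\otimes_{\Ind\Perf(\pt/\hG)}\Ind\Perf(\pt/\hG^e)\xrightarrow{\ \sim\ }\Dl(\Bun_G^e).
\]
\end{thm}

\subsection{Outline of the construction}

\subsubsection{The Hecke action}
The problem is to define modifications that change $\lambda$. Dillery and Eteve do this by twisting with $Z$-torsors on the punctured gerbe, built from a set-theoretic section of a map of cocharacter groups. They then construct a composition law from the associated $2$-cocycle and prove that it is associative. They introduce extended local Hecke stacks and affine Grassmannians, prove a Satake equivalence for them and a Beauville--Laszlo lemma on the gerbe, and finally remove the dependence on the section.

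We avoid these steps. The gerbe $\fX_S$ has a section $\sigma$ outside the point $y$ defined by $C^\sharp$. We call a modification $\cP\dashrightarrow\cP'$ an isomorphism $\sigma^*\cP\cong\sigma^*\cP'$ away from the legs, and we compose these as isomorphisms. The one geometric statement to be proved is Proposition \ref{prop:lift}: to modify $\cP$ is the same as to modify the ordinary $G/Z$-bundle $\cP/Z$, subject to a congruence on the degrees away from $y$. Because modifications compose, this reduces at once to the case where $\lambda$ does not change. The Hecke kernels of $G/Z$ can then be pulled back together with their convolution and fusion.

\subsubsection{The spectral action}
The category $\Perf(\Par_G^e)$ is essentially $\Rep(\hG^e)\otimes_{\Rep(\hG)}\Perf(\Par_G)$. For this tensor product to act, the actions of its two factors must commute; it is not enough that they agree on $\Rep(\hG)$ (Remark \ref{rque:commute}). We therefore allow moving legs in addition to the leg at $y$, so that our Hecke action is indexed by \emph{pointed} finite sets. Fargues and Scholze write $\Perf(\Par_G)$ as a colimit indexed by finite sets. The pointed sets are cofinal, and the theorem follows.

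\subsubsection{Sources}
Several ingredients come from \cite{DE}: modifications that change $\lambda$, the trivialization from which $\sigma$ is made, and the map to the Hecke stack of $G/Z$. Their comparison of Grassmannians \cite[Proposition 3.5.5]{DE} is the local, one-leg form of Proposition \ref{prop:lift}. No result of \cite{DE} is used in our proofs. Concentrating a central twist at one point of a curve goes back at least to \cite[Section 2]{BLS}, and related constructions appear in \cite[Section 8]{GR}. The description of spectral actions by finite sets is due to \cite{NY}, \cite{AGKRRV} and \cite{FS}. Proposition \ref{prop:dade} is a version of Dade's theorem on strongly graded rings \cite[Theorem 2.8]{Dade}; see \cite{Gal} for fusion categories.

\subsection{Notation and conventions}

\subsubsection{Geometry}
We fix an algebraically closed perfectoid field $C$ over $\ov{\mathbb F}_q$ and an untilt $C^\sharp\cong\widehat{\ov F}$. These give a map $y\colon\Spd C\to\Div^1$, which is a torsor under the Weil group $W_F$. For each finite Galois extension $E/F$ they also give a point $y_E$ of $X_C\otimes_FE$ above $y$. Test objects $S$ are affinoid perfectoid over $C$, and $X_S$ denotes the schematic curve. Thus meromorphic isomorphisms along a divisor $D$ are simply isomorphisms over $X_S\setminus D$.

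\subsubsection{Groups}
We write $Z$ for a finite central subgroup scheme of $G$, possibly non-reduced, and $H=G/Z$. We fix a maximal $F$-torus $T\subset G$, which is used only in proofs. As in \cite{FS}, we fix $\sqrt q\in\Lambda$ and a finite quotient $Q$ of $W_F$ through which the action on $\hG$ factors, and put $\LG=\hG\rtimes Q$. The letter $P$ denotes an open subgroup of wild inertia which is normal in $W_F$ and trivial in $Q$. The parameters trivial on $P$ form open and closed substacks $\Par_G^P\subset\Par_G$ and $\Par_G^{e,P}\subset\Par_G^e$.

\subsubsection{Categories}
Small categories of sheaves or representations are stable, $\Lambda$-linear and idempotent complete, and $\Rep(K)=\Perf(\pt/K)$. In particular $\Rep(\hG^e)=\colim_Z\Rep(\widehat{G/Z})$. For $K$ split connected reductive we use the standard identities
\begin{equation}\label{eq:kunneth}
\Rep(K\times K')=\Rep(K)\otimes\Rep(K'),\qquad \Rep(K\rtimes Q)\otimes_{\Rep(Q)}\Perf(\Lambda)=\Rep(K),
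\end{equation}
and their versions with several factors. For a finite set $I$ we put $I_+=I\sqcup\{*\}$.

\section{Rigid inner forms and $\Bun_G^e$}

\subsection{The gerbe and its section}
Let $t=\varprojlim_E\Res_{E/F}\Gm$, with the norms as transition maps. Let $\tilde t$ be the limit of copies of $t$ along the power maps, and let $u=\ker(\tilde t\to t)$. The characters of $t$, $\tilde t$ and $u$ are the locally constant functions on $\Gal_F$ with values in $\Z$, $\Q$ and $\Q/\Z$. By Frobenius reciprocity, evaluation at $1\in\Gal_F$ gives
\[
\Hom_F(\tilde t,T)=X_*(T)_\Q,\qquad \Pi:=\Hom_F(u,Z_G)=\Hom(X^*(Z_G),\Q/\Z).
\]
We write $\Pi$ additively. An element $\nu\in X_*(T)_\Q$ maps $u$ into $Z$ exactly when $\nu\in X_*(T/Z)$. Hence
\begin{equation}\label{eq:Pi}
\Pi_Z:=\Hom_F(u,Z)=X_*(T/Z)/X_*(T)=\pi_1(H)/\pi_1(G)=X^*\big(\ker(\hH\to\hG)\big).
\end{equation}
We denote classes in $\Pi_Z$ by $[\,\cdot\,]$. The union $\Pi$ of the finite groups $\Pi_Z$ is the character group of $\widehat Z=\ker(\hG^e\to\hG)$.

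The line bundles $\cO(y_E)$ on the curves $X_S\otimes_FE$ are compatible under norms, so they define a $t$-torsor $\cT_S$ on $X_S$. The gerbe of \cite{Far} is $\fX_S=[\cT_S/\tilde t]$. The sections $1$ of the $\cO(y_E)$ are compatible under norms too, and are invertible away from $y$. They define a section $\psi$ of $\cT_S$ over $X_S\setminus y$, and hence a section of the gerbe
\[
\sigma\colon X_S\setminus y\xrightarrow{\ \psi\ }\cT_S\longrightarrow\fX_S .
\]

\begin{rque}
Fargues describes his norm-compatible line bundles $\mathcal L_E$ of degree one by isocrystals. Any such system gives canonically the same gerbe as $\{\cO(y_E)\}$, so we need not recall his normalization. Indeed, the bundles $\mathcal L_E(-y_E)$ on $X_C\otimes_FE$ have degree zero, and so come from a $t$-torsor over $F$. These torsors have automorphism group $\varprojlim E^\times$ and are classified by $\varprojlim^1E^\times$. Universal norms are trivial by local class field theory, and the groups $\cO_E^\times$ are compact. So the first group is trivial, and the valuations identify the second with $\widehat\Z/\Z$, which is uniquely divisible. Our torsor therefore lifts to a $\tilde t$-torsor, uniquely up to unique isomorphism. Twisting by this lift identifies the two gerbes.
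\end{rque}

\subsection{The stack $\Bun_G^e$}\label{sec:bun}
A $G$-torsor $\cP$ on $\fX_S$ is a $\tilde t$-equivariant $G$-torsor on $\cT_S$. The band $u$ acts on it by automorphisms. The stack $\Bun_G^e$ classifies those $\cP$ on which $u$ acts through a homomorphism $\lambda_\cP\colon u\to Z_G$, the \emph{inertial homomorphism}.

We recall the meaning of \eqref{eq:decomp} from \cite[Proposition 12.5, Exemple 12.6]{Far}. The homomorphism $\lambda_\cP$ is locally constant on $S$, with values in $\Pi$. Each $\lambda\in\Pi$ is the inertial homomorphism of a torsor $\cP_b$ attached to a basic element $b$ of the extended Kottwitz set. Its automorphism group is an inner form $G_b$ of $G$. The twisting isomorphism $\Bun_G^{e,\lambda}\cong\Bun_{G_b}$ is $\cP\mapsto\underline{\Isom}(\cP_b,\cP)$. This formula applies to both the adic and the schematic curve, so by GAGA for $G_b$-torsors it does not matter which we use.

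Put $\Bun^e_Z=\bigsqcup_{\lambda\in\Pi_Z}\Bun_G^{e,\lambda}$. For $\cP\in\Bun_Z^e(S)$ the band acts trivially on $\cP/Z$, which therefore descends to an $H$-torsor $\ov\cP$ on $X_S$. This defines a map $\Bun_Z^e\to\Bun_H$, and $(\sigma^*\cP)/Z=\ov\cP|_{X_S\setminus y}$. On $\Bun_G^{e,\lambda}$ the map is the composite of $\Bun_{G_b}\to\Bun_{G_b/Z}$ with the twisting isomorphism $\Bun_{G_b/Z}\cong\Bun_H$ given by the image of $b$ in $B(H)_{\mathrm{basic}}$.

A modification of $H$-torsors over a geometric point has a degree $\deg_x\in\pi_1(H)$ at each closed point $x$ of the curve, namely the class of the relative position. Degrees are additive under composition, and we normalize them so that $\cO\dashrightarrow\cO(x)$ has degree $1$. The degree depends on an embedding of $F^{\mathrm{sep}}$ in the residue field of $x$. At $y$ we use the given one. Elsewhere we only ask whether $\deg_x\in\pi_1(G)$, which does not depend on the embedding.

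\begin{lem}\label{lem:section}
\begin{enumerate}
\item If $\lambda_\cP=\lambda_{\cP'}$, then over any open subset of $X_S\setminus y$ the functor $\sigma^*$ is a bijection from isomorphisms $\cP\cong\cP'$ to isomorphisms $\sigma^*\cP\cong\sigma^*\cP'$.
\item For $\nu\in X_*(T/Z)$ there is a torsor $\cO(\nu)\in\Bun_G^{e,[\nu]}(S)$ with a trivialization of $\sigma^*\cO(\nu)$. The induced modification from the trivial $H$-torsor to $\ov{\cO(\nu)}$ has degree $\nu$ at $y$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The band acts trivially on $\underline{\Isom}(\cP,\cP')$, so this is the pullback of a scheme over $X_S$. Pulling back further along the section $\sigma$ recovers that scheme over $X_S\setminus y$.

(2) Let $\cO(\nu)$ be the pushout of the $\tilde t$-torsor $\cT_S\to\fX_S$ along $\nu\colon\tilde t\to T\subset G$. Its inertial homomorphism is $\nu|_u$, and $\psi$ trivializes its pullback along $\sigma$. The modification in question is the pushout of $\psi$ along the map $t\to T/Z$ induced by $\nu$. At level $E$, the degree of $\psi$ at $y$ is the cocharacter of $\Res_{E/F}\Gm$ indexed by the inclusion $E\subset\ov F$. On characters this is evaluation at $1$, so its image in $X_*(T/Z)$ is $\nu$.
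\end{proof}

\section{The extended Hecke action}

\subsection{Hecke stacks}
This subsection collects what we need about ordinary bundles. For a finite set $J$, let $\Hck_G^J$ be the stack of modifications of $G$-torsors with legs indexed by $J$. It is a groupoid over $\Bun_G\times(\Div^1)^J$, with source $\overleftarrow h$ and target $\overrightarrow h$. The fibers of either map are v-locally the Beilinson--Drinfeld Grassmannian $\Gr_G^J$. We use uniformization in the following form \cite[Proposition III.3.1]{FS}, noting that the proof there starts from an arbitrary untilt:
\begin{equation}\label{eq:unif}
\text{v-locally on $S$, any two $G$-torsors on $X_S$ are modifications of each other at $y$.}
\end{equation}

\begin{lem}\label{lem:gr}
The map $\Gr_G^J\to\Gr_H^J$ is a closed immersion. Its geometric points are the modifications whose degree at every point lies in $\pi_1(G)$.
\end{lem}

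\begin{proof}
Over a geometric point the map is a product, over the distinct legs, of maps $G(K)/G(O)\to H(K)/H(O)$. Here $O=B_{\mathrm{dR}}^+$ is a strictly henselian discrete valuation ring with fraction field $K$. Each of these maps is injective, because $G\to H$ is finite. Since $G\to H$ is an isomorphism on the unipotent radicals of Borel subgroups, the Iwasawa decomposition shows that the image is the union of the semi-infinite orbits indexed by $X_*(T)\subset X_*(T/Z)$. This is the locus of degree in $\pi_1(G)$.

The map preserves relative positions, so the preimage of a bounded part is bounded. Bounded parts are proper over $(\Div^1)^J$, and a proper map which is injective on geometric points is a closed immersion \cite[Section 17.4 and Lecture 20]{SW}.
\end{proof}

For any groupoid $\mathcal H\rightrightarrows Y$ in small v-stacks, the category $\Ds(\mathcal H)$ of solid $\Lambda$-complexes is monoidal under $K\star L=m_\natural(p_1^*K\otimes p_2^*L)$. It acts on $\Ds(Y)$ by $M\mapsto\overrightarrow h_\natural(\overleftarrow h^*M\otimes K)$. The left adjoint $f_\natural$ of $f^*$ exists for every $f$, and satisfies base change and the projection formula \cite[Proposition VII.3.1]{FS}. So $(\otimes,f^*,f_\natural)$ is a $3$-functor formalism in the sense of \cite[Section 3]{HM}, and the following two statements hold, compatibly with composition and with each other.
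\begin{enumerate}
\item[(a)] If a map of groupoids $(\mathcal H'\rightrightarrows Y')\to(\mathcal H\rightrightarrows Y)$ identifies $\mathcal H'$ with $Y'\times_Y\mathcal H$, then pullback $\Ds(\mathcal H)\to\Ds(\mathcal H')$ is monoidal.
\item[(b)] If $i\colon\mathcal H'\to\mathcal H$ is a subgroupoid with the same objects, then $i_\natural$ is monoidal and fully faithful.
\end{enumerate}

\begin{defi}\label{def:datum}
Let $\cC$ be a small category, with the relatively discrete condensed structure of \cite[Section IX.1]{FS}. Let $\Gamma$ be a condensed group over $Q$; by default $\Gamma=W_F$.
\begin{enumerate}
\item A \emph{Hecke datum} on $\cC$ is a family of exact $\Rep(Q^I)$-linear monoidal functors $\Rep(\LG^I)\to\End(\cC)^{B\Gamma^I}$, functorial in the finite set $I$.
\item Let $K$ be $\hG$, $\hH$ or $\hG^e$. A \emph{$K$-marked Hecke datum} is a family of exact $\Rep(Q^I)$-linear monoidal functors
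\[
\Rep(K\times\LG^I)\to\End(\cC)^{B\Gamma^I},
\]
functorial in the pointed set $I_+$. A pointed map $\alpha\colon I_+\to J_+$ acts through $(k,(g_j))\mapsto(k,(g_{\alpha(i)}))$ and $(\gamma_j)\mapsto(\gamma_{\alpha(i)})$, where $g_*$ is the image of $k$ and $\gamma_*=1$.
\end{enumerate}
By \eqref{eq:kunneth}, a Hecke datum gives a $\hG$-marked one: evaluate it on $I_+$ and forget the action of $\Gamma$ at the leg $*$. We call this its \emph{marking}.
\end{defi}

\begin{thm}[{\cite[Chapters VI and IX]{FS}}]\label{thm:FS}
There are exact $\Rep(Q^J)$-linear monoidal functors
\[
\Rep(\LG^J)\to\Ds(\Hck_G^J),\qquad V\mapsto\cS^G_V,
\]
pulled back from the local Hecke stack. They are functorial in $J$, where a map $J\to J'$ acts on the right by pullback along $(\Div^1)^{J'}\to(\Div^1)^J$, as in (a), followed by pushforward into $\Hck_G^{J'}$, as in (b). They have the following properties.
\begin{enumerate}
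\item They are invariant under twisting by basic elements of $B(G)$. If $V$ is inflated from $\LG^J$ to ${}^LH^J$, then on $\Gr_H^J$ the kernel $\cS_V^H$ is the $\natural$-pushforward of $\cS_V^G$. Its pullback to $\Hck_G^J$ is $\cS_V^G$, compatibly with convolution and with maps of $J$.
\item Take one leg, placed at $y$, and $U\in\Rep(\hG)$. If $U$ has central character $\chi\in\pi_1(G)$, then $\cS_U^G$ vanishes outside degree $\epsilon\chi$, for a universal sign $\epsilon$. For every $U$, the kernel $\cS^G_U$ lies in the subcategory generated under colimits and shifts by the objects $g_\natural\Lambda$, where $g$ is a Demazure correspondence. For such $g$ the map $\overrightarrow h\circ g$ is proper, representable in spatial diamonds and cohomologically smooth.
\item Pullback embeds $\Dl(\Bun_G)$ fully faithfully in $\Ds(\Bun_G\times(\Spd C)^J)$, with image $\Dl(\Bun_G\times\Spd C)$ when $|J|=1$. After pullback along the $W_F^J$-torsor $(\Spd C)^J\to(\Div^1)^J$, the operators $T_V$ with kernels $\cS_V^G$ preserve $\Dl(\Bun_G)^\omega$, and so define a Hecke datum on it.
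\item For every compact $M$ there is a $P$ such that the action of $W_F^J$ on $T_V(M)$ factors through $(W_F/P)^J$, for all $J$ and $V$.
\end{enumerate}
\end{thm}

The kernels are those denoted $\cS'_V$ in \cite[Section IX.2]{FS}. Part (1) is the functoriality of geometric Satake, as used in the proofs of Theorems IX.6.1 and IX.7.2 there. For the Demazure correspondences in (2), see the proof of Proposition IX.2.1. Part (3) combines Propositions VII.2.6 and VII.7.3 with Section IX.2, and part (4) is Proposition IX.5.1.

\subsection{Extended Hecke stacks}
Let $B_I=\Spd C\times(\Div^1)^I$, which maps to $(\Div^1)^{I_+}$ by placing the leg $*$ at $y$. An $S$-point of $B_I$ defines a divisor $D=y+\sum_{i\in I}x_i$ on $X_S$.

\begin{defi}
The stack $\Hck^{e,I}_Z\to B_I$ classifies triples $(\cP,\cP',f)$, where $\cP,\cP'\in\Bun_Z^e(S)$ and
\[
f\colon\sigma^*\cP|_{X_S\setminus D}\xrightarrow{\ \sim\ }\sigma^*\cP'|_{X_S\setminus D}.
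\]
We call $f$ a \emph{modification} $\cP\dashrightarrow\cP'$.
\end{defi}

The maps $f$ satisfy v-descent, because they are the sections of an affine scheme over $X_S\setminus D$, and $X_S\setminus D$ is the spectrum of $\colim_kH^0(X_S,\cO(kD))$. Composition of isomorphisms makes $\Hck_Z^{e,I}$ a groupoid over $\Bun_Z^e\times B_I$. Dividing by $Z$ gives a map of groupoids $f\mapsto\bar f$ to $\Hck_H^{I_+}|_{B_I}$.

Call a modification of $H$-torsors \emph{admissible} if, over each geometric point of $S$, its degree at every point $x\neq y$ lies in $\pi_1(G)$. As degrees are additive, these form a subgroupoid $\Hck_H^{I,\adm}\subset\Hck_H^{I_+}|_{B_I}$.

\begin{prop}\label{prop:lift}
The map $(\cP,\cP',f)\mapsto(\cP,\bar f)$ is an isomorphism
\[
\Hck_Z^{e,I}\xrightarrow{\ \sim\ }\Bun_Z^e\times_{\Bun_H}\Hck_H^{I,\adm},
\]
and $\lambda_{\cP'}-\lambda_\cP=[\deg_y\bar f]$. The same holds with the roles of source and target exchanged.
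\end{prop}

\begin{proof}
The last sentence follows from the first by inverting $f$. Fix a point of $B_I(S)$ and $\cP\in\Bun_G^{e,\lambda}(S)$; we may work v-locally on $S$. For $\lambda'\in\Pi_Z$, let $M(\cP)^{\lambda'}$ classify the pairs $(\cP',f)$ over $S$ with $\lambda_{\cP'}=\lambda'$. Let $M(\ov\cP)$ classify the modifications of $\ov\cP$ along $D$. We claim:
\begin{quote}
$(\ast)$ The map $M(\cP)^{\lambda'}\to M(\ov\cP)$ is a closed immersion, and its geometric points are the admissible modifications with $[\deg_y]=\lambda'-\lambda$.
\end{quote}
This suffices, since the admissible locus is then the disjoint union of these finitely many closed subsheaves.

Suppose first that $\lambda'=\lambda$. By Lemma \ref{lem:section}(1), twisting identifies $M(\cP)^\lambda$ with the sheaf of ordinary modifications along $D$ of a $G_b$-torsor. So the map is locally $\Gr^{I_+}_{G_b}\to\Gr^{I_+}_{G_b/Z}$, and $(\ast)$ is Lemma \ref{lem:gr}.

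In general, lift $\lambda$ and $\lambda'$ to $\nu,\nu'\in X_*(T/Z)$. By \eqref{eq:unif} for $G_b$, we may assume that there is a modification $\cO(\nu)\dashrightarrow\cP$ at $y$. It has $[\deg_y]=0$ by the first case. Lemma \ref{lem:section}(2) gives a modification $\cO(\nu')\dashrightarrow\cO(\nu)$ at $y$ of degree $\nu-\nu'$. The composite $g\colon\cO(\nu')\dashrightarrow\cP$ thus has $[\deg_y\bar g]=\lambda-\lambda'$. Composition with $g$ and $\bar g$ identifies the map in $(\ast)$ with
\[
M(\cO(\nu'))^{\lambda'}\to M(\ov{\cO(\nu')}),
\]
to which the first case applies. This identification adds $\lambda-\lambda'$ to $[\deg_y]$ and changes no other degree, which proves $(\ast)$.
\end{proof}

\begin{rque}
For $I=\emptyset$ we recover the stack of \cite[Definition 3.2.7]{DE} with one leg. The $Z$-torsor $\mathcal Q_\lambda$ used there is the pushout along $\lambda$ of the $u$-torsor $\sigma\colon X_S\setminus y\to\fX_S|_{X_S\setminus y}$. It is trivialized by $\sigma$. By Lemma \ref{lem:section}(1), an isomorphism $\mathcal Q_{\lambda'-\lambda}\cdot\cP\cong\cP'$ away from $y$ is then the same as an isomorphism $\sigma^*\cP\cong\sigma^*\cP'$.
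\end{rque}

\subsection{Extended Hecke action}
From now on we put
\[
\cC_\lambda=\Dl(\Bun_G^{e,\lambda})^\omega,\qquad\cC=\Dl(\Bun_G^e)^\omega=\bigoplus_{\lambda\in\Pi}\cC_\lambda,
\]
so that $\Dl(\Bun_G^e)=\Ind\cC$. We write $\Rep(\hG^e)_\chi$ for the summand on which $\widehat Z$ acts by $\chi\in\Pi$.

\begin{thm}\label{thm:hecke}
The category $\cC$ carries a canonical $\hG^e$-marked Hecke datum $V\mapsto T^e_V$ with the following properties.
\begin{enumerate}
\item If $U\in\Rep(\hG^e)_\chi$, then $T^e_U(\cC_\lambda)\subset\cC_{\lambda+\epsilon\chi}$.
\item The underlying $\hG$-marked datum preserves each $\cC_\lambda\cong\Dl(\Bun_{G_b})^\omega$. There it is the marking of the Fargues--Scholze datum for $G_b$.
\end{enumerate}
\end{thm}

\begin{proof}
We fix $Z$ until the last step.

\emph{Step 1: the kernels.} Apply Theorem \ref{thm:FS} to $H$ and $J=I_+$, and restrict to $B_I$. This forgets the action of $Q$ at the leg $*$. Inflating from $\LG$ to ${}^LH$ at the other legs, we obtain monoidal functors
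\[
\Rep(\hH\times\LG^I)\to\Ds(\Hck_H^{I_+}|_{B_I}),
\]
functorial in $I_+$. We claim that they land in $\Ds(\Hck_H^{I,\adm})$, viewed as a full monoidal subcategory by (b). By \eqref{eq:kunneth} it suffices to treat $U\boxtimes V$ with $U\in\Rep(\hH)$ and $V\in\Rep(\LG^I)$. Its kernel is $\cS_U^H\star\cS_V^H$. The first factor is pushed forward from the modifications at $y$ alone, and these are admissible. The second is locally pushed forward from $\Gr_G^I$, by Theorem \ref{thm:FS}(1), and this also consists of admissible modifications. The claim follows.

By Proposition \ref{prop:lift} and (a), pullback now gives monoidal functors
\[
\Rep(\hH\times\LG^I)\to\Ds(\Hck_H^{I,\adm})\to\Ds(\Hck_Z^{e,I}),\qquad V\mapsto\cS^e_V.
\]
They remain functorial in $I_+$. Indeed, admissibility does not refer to the labelling of the legs, so the transition maps of Theorem \ref{thm:FS} restrict to the admissible subgroupoids. The transition maps for $\Hck_Z^{e,I}$ are their base changes along $\Bun_Z^e\to\Bun_H$. We have thus constructed actions $V\mapsto T^e_V$ on $\Ds(\Bun_Z^e\times B_I)$, functorial in $I_+$.

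\emph{Step 2: the components.} Suppose that $\ker(\hH\to\hG)$ acts on $V\in\Rep(\hH\times\LG^I)$ by $\chi$. Then $\cS_V^e$ vanishes outside the open and closed locus $\lambda_{\cP'}-\lambda_\cP=\epsilon\chi$. On external products, this follows from Theorem \ref{thm:FS}(1) and (2) and the degree formula in Proposition \ref{prop:lift}.

In particular, for $V\in\Rep(\hG\times\LG^I)$ the kernel lives on the loci $\lambda_\cP=\lambda_{\cP'}=\lambda$. Such a locus is $\Hck_{G_b}^{I_+}|_{B_I}$, by Lemma \ref{lem:section}(1). On it, $\cS_V^e$ is the pullback of $\cS_V^H$ along $\Hck^{I_+}_{G_b}\to\Hck^{I_+}_{G_b/Z}\cong\Hck^{I_+}_H$. By Theorem \ref{thm:FS}(1) this is $\cS_V^{G_b}$, monoidally and functorially in $I_+$.

\emph{Step 3: compact lisse objects.} Let $\cC_Z=\bigoplus_{\lambda\in\Pi_Z}\cC_\lambda$. First take $I=\emptyset$, $U\in\Rep(\hH)$, and a lisse object $M$ on $\Bun_Z^e\times\Spd C$. By Theorem \ref{thm:FS}(2), $T_U^e(M)$ is built by colimits and shifts from objects
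\[
(\overrightarrow h\circ g^e)_\natural(\overleftarrow h\circ g^e)^*M,
\]
where $g^e$ is the pullback to $\Hck_Z^{e,\emptyset}$ of a Demazure correspondence $g$ for $H$. All modifications at $y$ alone are admissible, so Proposition \ref{prop:lift} shows that $\overrightarrow h\circ g^e$ is a base change of $\overrightarrow h\circ g$. Pullback preserves lisse objects. So does $\natural$-pushforward along a separated, cohomologically smooth map representable in spatial diamonds, by the definition of $\Dl$. Hence $T^e_U(M)$ is lisse. The right adjoint $T^e_{U^\vee}$ of $T_U^e$ preserves colimits, so $T_U^e$ preserves $\cC_Z$.

For general $I$, pull back along the $W_F^I$-torsor $(\Spd C)^{I_+}\to B_I$. We obtain an action on $\Ds(\Bun_Z^e\times(\Spd C)^{I_+})$ that commutes with $W_F^I$. By Theorem \ref{thm:FS}(3), this category contains $\cC_Z$ as a full subcategory on which $W_F^I$ acts trivially. That subcategory is stable under $T^e_{U\boxtimes V}=T^e_UT^e_V$. For $T^e_U$ we have just seen this, and $T_V^e$ is a Fargues--Scholze operator on each component by Step 2. By \eqref{eq:kunneth} it is stable under all the operators. Restricting to it gives an $\hH$-marked Hecke datum on $\cC_Z$, which satisfies (1) and (2) by Step 2.

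\emph{Step 4: the limit over $Z$.} Let $Z\subset Z'$ and $V\in\Rep(\hH\times\LG^I)$. By Step 2, the operator built from $G/Z'$ changes $\lambda$ only by elements of $\Pi_Z$, so it preserves $\cC_Z$. By Theorem \ref{thm:FS}(1) for the isogeny $H\to G/Z'$, its kernel restricts on $\Hck_Z^{e,I}$ to the kernel built from $H$, monoidally and functorially in $I_+$. So the datum for $Z'$ restricts to the datum for $Z$. Take the colimit along the cofinal sequence $Z=Z_G[n!]$.
\end{proof}

\section{Extended spectral action}

\subsection{Extended stack of parameters}

\begin{lem}\label{lem:rank}
For every $\chi\in\Pi$ there is a representation $V\in\Rep(\hG^e)_\chi$ whose rank is invertible in $\Lambda$.
\end{lem}

\begin{proof}
The Weyl group acts trivially on \eqref{eq:Pi}, so every element of $\Pi$ is the class of a dominant weight of some $\widehat{G/Z}$. This settles the case $\Lambda=\ov\Q_\ell$. Otherwise, $X^*(Z_G)=\pi_1(\hG)$ has no $\ell$-torsion by \eqref{eq:ell}, and so $\Pi$ is $\ell$-divisible. For any $N$ we can therefore write $\chi=[\ell^N\nu]$ with $\nu$ dominant. The Weyl module of highest weight $\ell^N\nu$ has rank
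\[
\prod_{\alpha>0}\Big(1+\ell^N\frac{\langle\alpha,\nu\rangle}{\langle\alpha,\rho^\vee\rangle}\Big),
\]
where $\alpha$ runs over the positive roots of $G$. This is $1$ modulo $\ell$ as soon as $\ell^N$ exceeds all the heights $\langle\alpha,\rho^\vee\rangle$.
\end{proof}

\begin{prop}\label{prop:dade}
Let $\mathcal M=\bigoplus_{\lambda\in\Pi}\mathcal M_\lambda$ be a module category over $\Rep(\hG^e)$ such that $\Rep(\hG^e)_\chi$ maps $\mathcal M_\lambda$ into $\mathcal M_{\lambda+\chi}$. Then the action functor
\[
\Phi\colon\Rep(\hG^e)\otimes_{\Rep(\hG)}\mathcal M_0\to\mathcal M
\]
is an equivalence.
\end{prop}

\begin{proof}
The source is graded through its first factor, and $\Phi$ is graded and $\Rep(\hG^e)$-linear. It is an equivalence in degree $0$, since $\Rep(\hG^e)_0=\Rep(\hG)$. Fix $\chi$ and take $V$ as in Lemma \ref{lem:rank}. Then the unit is a retract of $V\otimes V^\vee$. So on either side, every object of degree $\chi$ is a retract of some $V\cdot N$ with $N$ of degree $0$. For $N'$ of degree $\chi$ we have $\Hom(V\cdot N,N')=\Hom(N,V^\vee\cdot N')$, which is computed in degree $0$. Hence $\Phi$ is fully faithful. Its image contains all the $V\cdot N$ and is closed under retracts.
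\end{proof}

The group $\widehat Z$ is central and diagonalizable, and acts trivially on $\Par_G^\square$. As $\Par_G^{e,P}$ is quasi-compact, $\Perf(\Par_G^{e,P})$ is the direct sum of its weight categories under $\widehat Z$, and its part of weight $0$ is $\Perf(\Par_G^P)$. Proposition \ref{prop:dade} therefore gives a symmetric monoidal equivalence
\begin{equation}\label{eq:tensor}
\Rep(\hG^e)\otimes_{\Rep(\hG)}\Perf(\Par_G^P)\xrightarrow{\ \sim\ }\Perf(\Par_G^{e,P}).
\end{equation}

\subsection{Spectral action patterns}
Fix $P$, and let $W\subset W_F/P$ be a discretization as in \cite[Section VIII.1]{FS}. Let $\mathcal I$ be the category of finite sets $I$ equipped with a map $s\colon I\to BW$. Such a map is a point of $BW^I$, and so gives a fiber functor on $\Rep(Q^I)$. We put
\[
\mathcal R(I,s)=\Rep(\LG^I)\otimes_{\Rep(Q^I),s}\Perf(\Lambda),
\]
which is a copy of $\Rep(\hG^I)$. The proof of \cite[Theorem X.0.1]{FS} rests on the following two statements.

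\begin{thm}[{\cite[Chapter X]{FS}}]\label{thm:colim}
\begin{enumerate}
\item The universal parameter induces an equivalence $\colim_{\mathcal I}\mathcal R\xrightarrow{\sim}\Perf(\Par_G^P)$.
\item For a small category $\mathcal M$, the functors $\End(\mathcal M)^{B(W_F/P)^I}\to\End(\mathcal M)^{BW^I}$ are fully faithful.
\end{enumerate}
\end{thm}

For (1), see \cite[Lemma X.1.2]{FS} in characteristic zero, and Section X.3 together with Theorem VIII.5.1 in general. Part (2) is used in the reduction of Theorem X.0.1 to Theorem X.0.2.

The universal parameter also defines functors $\Rep(\hG^e\times\LG^I)\to\Perf(\Par_G^{e,P})^{B(W_F/P)^I}$. So an action of $\Perf(\Par_G^{e,P})$ induces a $\hG^e$-marked Hecke datum for $W_F/P$.

\begin{prop}\label{prop:marked}
For any small category $\mathcal M$, this is an equivalence from the space of actions of $\Perf(\Par_G^{e,P})$ on $\mathcal M$ to the space of $\hG^e$-marked Hecke data for $W_F/P$ on $\mathcal M$. The same holds for $\Par_G^P$ and $\hG$-marked data.
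\end{prop}

\begin{proof}
The two cases are identical, and we treat the first. By Theorem \ref{thm:colim}(2), the marked data for $W_F/P$ form a union of components of the space of marked data for $W$. It therefore suffices to show that actions are equivalent to marked data for $W$.

Let $\mathcal I_*$ be the category of pointed finite sets $I_+$ with a pointed map $s\colon I_+\to BW$. The category $\End(\mathcal M)^{BW^I}$ is the limit of $\End(\mathcal M)$ over the groupoid of such $s$. Hence a marked datum for $W$ is a family, compatible over $(I_+,s)\in\mathcal I_*$, of monoidal functors to $\End(\mathcal M)$ from the categories
\[
\Rep(\hG^e\times\LG^I)\otimes_{\Rep(Q^I),s}\Perf(\Lambda)=\Rep(\hG^e)\otimes_{\Rep(\hG)}\mathcal R(I_+,s).
\]
The equality is \eqref{eq:kunneth}. In other words, it is an action of the colimit of these monoidal categories.

Both $\mathcal I$ and $\mathcal I_*$ have finite coproducts, so they are sifted. Colimits over them are thus the same whether formed in symmetric monoidal, monoidal or underlying stable categories. The forgetful functor $\mathcal I_*\to\mathcal I$ has the left adjoint $I\mapsto I_+$, so it is cofinal. By Theorem \ref{thm:colim}(1) and \eqref{eq:tensor}, our colimit is
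\[
\Rep(\hG^e)\otimes_{\Rep(\hG)}\colim_{\mathcal I}\mathcal R=\Rep(\hG^e)\otimes_{\Rep(\hG)}\Perf(\Par_G^P)=\Perf(\Par_G^{e,P}).\qedhere
\]
\end{proof}

\begin{rque}\label{rque:commute}
In \cite[Theorem 4.2.3]{DE} the input is an action of $\Perf(\Par_G)$ and an action of $\Rep(\hG^e)$ that agree on $\Rep(\hG)$. In general more is required. Take $G=\Gm$ and $\mathcal M=\bigoplus_{\Q/\Z}\Perf(\Lambda)$. Let the characters of $\hG^e$, which form the group $\Q$, translate the summands. Let $\Perf(\Par_G)$ act on the summands through parameters that are not all equal. The two actions agree on $\Rep(\hG)$ but do not commute. A marked datum includes the commutation, because $\Rep(\hG^e\times\LG^I)$ is symmetric monoidal.
\end{rque}

\subsection{Spectral action}

\begin{thm}\label{thm:main}
There is a compactly supported action of $\Perf(\Par_G^e)$ on $\cC=\Dl(\Bun_G^e)^\omega$, and hence on $\Dl(\Bun_G^e)$, which induces the marked Hecke datum of Theorem \ref{thm:hecke}. Its restriction to $\Perf(\Par_G)$ preserves each $\cC_\lambda\cong\Dl(\Bun_{G_b})^\omega$, and is the Fargues--Scholze action there. The action is canonical once $C^\sharp\cong\widehat{\ov F}$ is fixed.
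\end{thm}

\begin{proof}
Let $\cC^P\subset\cC$ be the thick subcategory of those $M$ such that $W_F^I$ acts on $T_V^e(M)$ through $(W_F/P)^I$, for all $I$ and all $V\in\Rep(\LG^I)$. By Theorems \ref{thm:hecke}(2) and \ref{thm:FS}(4), we have $\cC=\bigcup_P\cC^P$. For $U\in\Rep(\hG^e)$ there are $W_F^I$-equivariant isomorphisms
\[
T^e_VT^e_U(M)\cong T^e_{U\boxtimes V}(M)\cong T^e_UT^e_V(M),
\]
with $W_F^I$ acting trivially on $T^e_U$. So $T_U^e$ preserves $\cC^P$. By functoriality for $I_+\to\{*\}$, the functor underlying any operator of the datum is of the form $T^e_U$, so all of them preserve $\cC^P$. The same isomorphisms and \eqref{eq:kunneth} show that the datum restricts to a $\hG^e$-marked datum for $W_F/P$ on $\cC^P$.

By Proposition \ref{prop:marked}, this datum comes from an action of $\Perf(\Par_G^{e,P})$ on $\cC^P$, unique up to contractible choice. If $P'\subset P$, the action on $\cC^{P'}$ preserves $\cC^P$, because $\Perf(\Par_G^{e,P'})$ is generated by $\Rep(\hG^e)$, by \eqref{eq:tensor} and Theorem \ref{thm:colim}(1). By uniqueness, it agrees there with the action through $\Perf(\Par_G^{e,P})$. The actions therefore assemble to a compactly supported action of $\Perf(\Par_G^e)$ on $\cC$.

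The restriction of this action to $\Perf(\Par_G^P)$ induces the underlying $\hG$-marked datum on $\cC^P$. By Theorem \ref{thm:hecke}(2), so does the direct sum of the Fargues--Scholze actions on the $\cC_\lambda\cap\cC^P$. The two agree by Proposition \ref{prop:marked} for $\hG$, compatibly as $P$ varies.

Finally, the datum of Theorem \ref{thm:hecke} is defined using only the kernels of Fargues--Scholze and the section $\sigma$, and the latter is determined by $C^\sharp\cong\widehat{\ov F}$. The torus $T$, the elements $b$ and the discretization $W$ served only to verify properties.
\end{proof}

This proves Theorem \ref{thm:intro}, whose last sentence is Theorem \ref{thm:hecke}(1).

\section{The reduction conjecture}

\subsection{Reduction to $\Bun_G$}

\begin{thm}\label{thm:reduction}
The action functor $\Rep(\hG^e)\otimes_{\Rep(\hG)}\Dl(\Bun_G)^\omega\to\Dl(\Bun_G^e)^\omega$ is an equivalence.
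\end{thm}

\begin{proof}
By Theorem \ref{thm:hecke}(1), Proposition \ref{prop:dade} applies with $\mathcal M_\lambda=\cC_{\epsilon\lambda}$.
\end{proof}

Taking Ind-categories gives Theorem \ref{thm:intro-red}. The proof uses only the way the operators move the components, so it applies equally to the operators as they are defined in \cite{DE}.

\begin{corol}
Let $G$ be quasi-split. Suppose there is a Whittaker normalized $\Perf(\Par_G)$-linear equivalence $\Dl(\Bun_G)^\omega\cong\Coh^{\mathrm{qc}}_{\mathrm{nilp}}(\Par_G)$, as predicted by \cite[Conjecture X.3.5]{FS}. Then it extends to a Whittaker normalized $\Perf(\Par_G^e)$-linear equivalence $\Dl(\Bun_G^e)^\omega\cong\Coh^{\mathrm{qc}}_{\mathrm{nilp}}(\Par_G^e)$.
\end{corol}

\begin{proof}
The category $\Coh^{\mathrm{qc}}_{\mathrm{nilp}}(\Par_G^e)$ is graded by the weights of $\widehat Z$, with $\Coh^{\mathrm{qc}}_{\mathrm{nilp}}(\Par_G)$ in degree $0$. It is stable under tensoring with representations of $\hG^e$, since singular support is computed on $\Par_G^\square$. Apply $\Rep(\hG^e)\otimes_{\Rep(\hG)}-$ to the given equivalence, and use Theorem \ref{thm:reduction} on one side and Proposition \ref{prop:dade} on the other. Both actions are compactly supported, so linearity over $\Perf(\Par_G^e)$ follows from \eqref{eq:tensor}. The normalization is a condition in degree $0$, where nothing has changed.
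\end{proof}

\end{document}
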